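\documentclass{amsart}
\title[Mean curvature at points of type change]{Mean curvature at points of type change,\\ with and without real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\CM}{\mathcal C_\mu}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{abstract}
We prove that the mean curvature of a smooth surface in a Lorentzian
$3$-manifold, if bounded on one side, tends to zero at least like the square
root of the distance at each point of type change of finite order. Finiteness
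of the order cannot be dropped: smooth mixed type surfaces with non-zero
constant mean curvature exist, and they exist in a Denjoy--Carleman class
exactly when that class is not quasi-analytic. In Lorentz--Minkowski
$3$-space, properly immersed ones of class $C^{2,\gamma}$ exist exactly when
$\gamma\le1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:U\to M^{n+1}$ ($n\ge2$) be an immersion of a domain $U\subset\R^n$ into
an oriented Lorentzian manifold, and let $\beta$ be the determinant of its
first fundamental form. Then $U_+:=\{\beta>0\}$ is the set of space-like points
and $U_-:=\{\beta<0\}$ is the set of time-like points. A zero of $\beta$ is a
\emph{light-like point}, called \emph{degenerate} if $d\beta$ also vanishes
there. The immersion is of \emph{mixed type} if neither $U_+$ nor $U_-$ is
empty, and the points of $\Sigma:=\overline{U_+}\cap\overline{U_-}$ are its
\emph{points of type change}. For a graph $t=F$ in the Lorentz--Minkowski space
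$\R^{n+1}_1$, the mean curvature is
\begin{equation}\label{eq:graph}
H=\frac{\nabla F\cdot\nabla B-2B\Delta F}{2n|B|^{3/2}},\qquad
B:=1-|\nabla F|^2,
\end{equation}
so boundedness of $H$ near $\Sigma$ is a strong restriction.

Honda, Koiso, Kokubu, Umehara and Yamada \cite[Theorem 1.1]{HKKUY} proved the
following for $n=2$: if $f$ and $M^3$ are real analytic and $H$ is bounded on
$U_+\cup U_-$, then each $p\in\Sigma$ is the limit of some sequence in $U_+$,
and of some sequence in $U_-$, along which $H\to0$. In particular, a real
analytic surface of non-zero constant mean curvature is never of mixed type.
The later results on light-like points of such surfaces in
\cite[Theorems D and E]{UY1} and \cite[Corollary C]{AHUY} also assume real
analyticity. Two questions remain:
\begin{itemize}
\item[(a)] {\it Does $H$ itself tend to zero at $p$, and if so, how fast?}
\item[(b)] {\it How much regularity is needed? Can a $C^\infty$ surface of
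non-zero constant mean curvature be of mixed type?}
\end{itemize}

To answer (a), we call the order of vanishing of $\beta$ at $p$ the
\emph{order} of $p$. We denote by $d(q)$ the distance in $U$ from $q$ to the set
of light-like points, and consider the following condition at $p$:
\begin{itemize}
\item[$(*)$] {\it For one of the signs $\epsilon=\pm$ and some neighborhood $V$
of $p$, we have $\sqrt{d(q)}\,H(q)\to0$ as $d(q)\to0$ with
$q\in V\cap U_\epsilon$.}
\end{itemize}
It holds whenever $H$ is bounded on $U_+$ or on $U_-$.

\begin{Thm}\label{thm:main}
Let $f:U\to M^3$ be a $C^\infty$-immersion, and let $p$ be a point of type
change of finite order $m$ which satisfies $(*)$. Then $m$ is odd, and there are
coordinates $(u,v)$ centered at $p$ and smooth functions $b,h$ such that
\begin{equation}\label{eq:normal}
\beta=v^mb\quad(b\ne0),\qquad |H|=\sqrt{|v|}\,|h|\quad(v\ne0).
\end{equation}
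In particular, $|H|\le C\sqrt d$ on both $U_+$ and $U_-$ near $p$, and
$\lim_{q\to p}H(q)=0$. If $f$ and $M^3$ are real analytic, then so are $u,v,b,h$.
\end{Thm}

All points of a real analytic mixed type surface have finite order, so this
contains \cite[Theorem 1.1]{HKKUY}. For real analytic graphs in $\R^3_1$ with
bounded $H$, the case $m=1$ of \eqref{eq:normal} is in
\cite[Section 3]{HKKUY}. Both the hypothesis $(*)$ and the rate $\sqrt d$ are
optimal (Example \ref{ex:sharp}). For $n\ge3$, the conclusion about sequences
remains true (Proposition \ref{prop:high}), but the limit need not exist
(Example \ref{ex:high}).

To answer (b), let $1=\mu_0\le\mu_1\le\cdots$ be a logarithmically convex
sequence. The \emph{Denjoy--Carleman class} $\CM$ consists of the
$C^\infty$-functions $F$ which locally satisfy
$|\partial^\alpha F|\le C^{k+1}k!\,\mu_k$ for all $\alpha$, where $k=|\alpha|$.
It is closed under products and composition. It is \emph{quasi-analytic} if its
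members on a domain are determined by their Taylor series at one point. By the
Denjoy--Carleman theorem, this happens if and only if
$\sum_{k\ge1}\mu_{k-1}/(k\mu_k)=\infty$ (see \cite{Th} for these facts). For
example, $\mu_k=1$ gives the real analytic functions, and $\mu_k=(k!)^a$ with
$a>0$ gives the Gevrey classes, which are not quasi-analytic.

\begin{Thm}\label{thm:exist}
Let $M^{n+1}$ be real analytic, let $\Pi\subset T_oM$ be a light-like
hyperplane, and let $c_+,c_-\in\R$. If $\CM$ is not quasi-analytic, then there
are a neighborhood $U$ of $0\in\R^n$ and an embedding $f:U\to M^{n+1}$ of class
$\CM$, tangent to $\Pi$ at $f(0)=o$, such that
$$
U_\pm=U\cap\{\pm x_1>0\},\qquad H\equiv c_\pm\ \text{ on } U_\pm.
$$
\end{Thm}

Taking $c_+=c_-=1$, we see that the theorem of \cite{HKKUY} is false for
$C^\infty$ surfaces. The exact range of its validity among these classes is as
follows.

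\begin{Cor}\label{cor:DC}
Let $M^{n+1}$ be real analytic. Then $M^{n+1}$ contains no mixed type
hypersurface of class $\CM$ with non-zero constant mean curvature if and only if
$\CM$ is quasi-analytic. For $n=2$, this is also equivalent to the statement that
$H\to0$ at every point of type change of every surface of class $\CM$ with
bounded mean curvature.
\end{Cor}

The examples in Theorem \ref{thm:exist} are local. For properly immersed surfaces
in $\R^3_1$, much less regularity suffices to exclude them.

\begin{Thm}\label{thm:global}
Let $f:S\to\R^3_1$ be a proper $C^2$-immersion of a connected surface with
$\emptyset\ne U_+\ne S$. Suppose that $H$ is bounded on $U_+\cap K$ for each
compact $K\subset S$. Then:
\begin{enumerate}
\item $f$ has a non-degenerate light-like point $p$.
\item If $f$ is of class $C^{2,\gamma}$ with $\gamma>1/2$, then $H\to0$ along a
sequence in $U_+$ converging to $p$. In particular, $H$ is not a non-zero
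constant.
\end{enumerate}
On the other hand, there is a proper $C^{2,1/2}$-immersion $\R^2\to\R^3_1$ of
mixed type with $H\equiv1$ on $U_+\cup U_-$.
\end{Thm}

For entire zero mean curvature graphs, (1) is due to Akamine, Umehara and Yamada
\cite[Theorem A]{AUY1}. They asked in \cite{AUY2} whether a properly embedded
maximal surface can contain an entire null line; by (1), this is impossible for
surfaces without singular points. Our proof uses a $C^2$ version of the line
theorem of Klyachin \cite{Kl} and Umehara--Yamada \cite{UY1,UY2}
(Proposition \ref{prop:line}), which settles a problem left open in \cite{UY2}.
We do not treat higher dimensional versions of Theorem \ref{thm:global}.

Theorems \ref{thm:main}, \ref{thm:exist} and \ref{thm:global} are proved in
Sections 2, 3 and 4, respectively.

\section{Behavior of mean curvature at points of finite order}

Let $(M^{n+1},g)$ be of class $C^\infty$, and let $f$ be of class $C^r$ with
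$r\ge2$. As in \cite{HKKUY,UY1}, the mean curvature function on $U_+\cup U_-$ is
$$
H:=\frac{\sgn\beta}{n}\sum_{i,j}s^{ij}\,g(\nabla_{\partial_i}f_j,\nu),
$$
where $f_j:=df(\partial_j)$, $(s^{ij})$ is the inverse of the first fundamental
form, and $\nu$ is the unit normal determined by the orientations.

Working locally, we identify $U$ with its image. In suitable coordinates of $M$,
it is the zero set of $\phi:=w(x_1,\dots,x_n)-x_0$ for a $C^r$-function $w$. We
set
\begin{gather*}
N:=\grad\phi,\qquad B:=-g(N,N),\qquad T:=-\partial/\partial x_0,\\
X:=N+BT,\qquad \kappa:=2\div N+TB.
\end{gather*}
Here $B$ and $X$ are of class $C^{r-1}$, and $\kappa$ is of class $C^{r-2}$. On
$U$, the function $B$ is $\beta$ times a positive $C^{r-1}$-function. Reversing
the orientation only changes the sign of $H$, so we may assume that
$\nu=N/\sqrt{|B|}$.

The following identity extends \eqref{eq:graph}, which can be found in
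\cite[Appendix B]{UY1}. We shall read it as an ordinary differential equation for
$B$.

\begin{Lemma}\label{lem:id}
The vector field $X$ is tangent to $U$, and equals $N\ne0$ at light-like points.
On $U_+\cup U_-$, it holds that
\begin{equation}\label{eq:id}
XB=\kappa B+2nH|B|^{3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $T\phi=1$, we have $X\phi=g(N,N)+B=0$, which gives the first assertion. The
field $N/\sqrt{|B|}$ has constant length, so
\begin{equation}\label{eq:div}
nH=-\sgn(B)\div\frac{N}{\sqrt{|B|}}=\frac{NB-2B\div N}{2|B|^{3/2}}.
\end{equation}
Substituting $NB=XB-B\,TB$, we obtain \eqref{eq:id}.
\end{proof}

Around a light-like point $p$, we can therefore take $C^{r-1}$-coordinates
$(u,v)\in I\times D$ centered at $p$ such that $X=\partial_u$, where $I$ is an
interval and $D\subset\R^{n-1}$ is a ball. We call them a \emph{flow box}.

\begin{Lemma}\label{lem:flow}
Suppose that $\sqrt{|B|}\,H$ is bounded on $U_\epsilon$ near a light-like point
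$p$. Then, in a small flow box at $p$, we have $U_\epsilon=I\times J$ for an open
set $J\subset D$, and there is a constant $C$ such that
\begin{equation}\label{eq:comp}
C^{-1}|B(0,v)|\le|B(u,v)|\le C|B(0,v)|\qquad(u\in I,\ v\in J).
\end{equation}
In particular, if $p\in\partial U_\epsilon$, then the $u$-axis lies in
$\partial U_\epsilon$.
\end{Lemma}

\begin{proof}
By \eqref{eq:id}, $\partial_u\log|B|$ is bounded on $U_\epsilon$. So, on a
component of $U_\epsilon\cap(I\times\{v\})$, the ratio of any two values of $B$ is
bounded by a fixed constant. Then $B$ cannot tend to zero at an end of this
component, which must therefore be all of $I\times\{v\}$.
\end{proof}

\begin{Lemma}\label{lem:odd}
Let $f$ be of class $C^\infty$, and let $(u,v)\in\R^{n-1}\times\R$ be coordinates
centered at $p$ in which $B=v^mb$, where $m$ is odd and $b(p)\ne0$. If $(*)$
holds at $p$, then $|H|=\sqrt{|v|}\,|h|$ near $p$ for a smooth function $h$.
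\end{Lemma}

\begin{proof}
The function $A:=XB-\kappa B$ is smooth, and $d$ is comparable to $|v|$ near $p$.
By \eqref{eq:id} and $(*)$, for each fixed $u$ we have
$A(u,v)=o(|v|^{(3m-1)/2})$ as $v\to0$ from one side. Since $(3m-1)/2$ is an
integer, Taylor's theorem gives $A=v^{(3m+1)/2}a$ with $a$ smooth. We set
$h:=a/(2n|b|^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Near $p$ we have $|B|\le Cd$, so $(*)$ allows us to apply Lemma \ref{lem:flow}.
Since $p\in\partial U_\epsilon$, there is a sequence $v_k\in J\setminus\{0\}$
tending to $0$. Let $m(u)\le\infty$ be the order of vanishing of
$v\mapsto B(u,v)$ at $v=0$. By Taylor's theorem,
$$
m(u)=\lim_{k\to\infty}\frac{\log|B(u,v_k)|}{\log|v_k|}.
$$
By \eqref{eq:comp}, this is independent of $u$. If it were infinite, all
derivatives of $B$ would vanish along the $u$-axis, contradicting the assumption
on $p$. Hence $B=v^{m(0)}b$ with $b$ smooth and $b(p)\ne0$, and so $m(0)=m$. Since
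$B$ takes both signs near $p$, the number $m$ is odd. Now Lemma \ref{lem:odd}
gives \eqref{eq:normal}. Each step preserves real analyticity.
\end{proof}

In higher dimensions, the same normal form holds on a dense set.

\begin{Prop}\label{prop:high}
Let $f:U\to M^{n+1}$ be a $C^\infty$-immersion, and let $p\in\Sigma$ be a point of
finite order satisfying $(*)$. Then each neighborhood of $p$ contains a point of
$\Sigma$ around which \eqref{eq:normal} holds for some odd $m$, in suitable
coordinates $(u,v)\in\R^{n-1}\times\R$. In particular, $H\to0$ along a sequence in
$U_+$, and along a sequence in $U_-$, converging to $p$.
\end{Prop}

\begin{proof}
Let $V$ be a neighborhood of $p$, so small that all its points have finite order
and satisfy $(*)$. The zero set of $B$ has no interior in $V$, so
$V\subset\overline{U_+}\cup\overline{U_-}$. Choose $q\in\Sigma\cap V$ of the
least possible order $m$. Some partial derivative $v$ of $B$ of order $m-1$
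satisfies $v(q)=0$ and $dv(q)\ne0$. We complete it to coordinates $(u,v)$ on a box
$Q\subset V$ centered at $q$. By the minimality of $m$, we have
$\Sigma\cap Q\subset\{v=0\}$.

Each half $\{\pm v>0\}$ of $Q$ is connected and disjoint from $\Sigma$. So it lies
in one of the sets $\overline{U_+},\overline{U_-}$ and misses the other. Since
$q\in\Sigma$, the two halves lie in different ones. Thus $\{v=0\}\subset\Sigma$,
and all points of $\{v=0\}$ have order at least $m$. It follows that $B=v^mb$ with
$b(q)\ne0$, and $m$ is odd. We conclude by Lemma \ref{lem:odd}.
\end{proof}

The next examples show that these statements cannot be improved.

\begin{Exa}[Helicoidal surfaces]\label{ex:sharp}
Let $(r,\theta)$ be polar coordinates of the $xy$-plane. For the graph
$t=\theta+G(r)$ in $\R^3_1$, formula \eqref{eq:div} gives
\begin{equation}\label{eq:hel}
B=1-r^{-2}-(G')^2,\qquad
2H=-\frac{\sgn B}{r}\biggl(\frac{rG'}{\sqrt{|B|}}\biggr)'.
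\end{equation}
If $G=(r-1)^k$ with an integer $k\ge2$, then $B$ has a simple zero at $r=1$, and
$|H|$ is comparable to $|r-1|^{k-5/2}$. The case $k=3$ shows that the rate
$\sqrt d$ is attained. The case $k=2$ shows that $(*)$ cannot be weakened to
boundedness of $\sqrt d\,H$.
\end{Exa}

\begin{Exa}[A hypersurface on which $H$ has no limit]\label{ex:high}
Set $s:=x_1x_2$ and $\rho:=x_1^2+x_2^2$. Near the origin of $\R^4_1$, consider the
graph of the polynomial
$$
F(x_1,x_2,y):=y+\rho s^5y+\rho s^8y^2.
$$
Since $|s|\le\rho/2$, the functions $F_{x_i}$ and $F_{x_iy}$ are
$O(\rho^{3/2}s^4)$, and $F_{x_ix_j}=O(\rho^2|s|^3)$. Also
$F_y=1+\rho s^5(1+2s^3y)$ and $F_{yy}=2\rho s^8$. Hence
\begin{gather*}
B=-2\rho s^5(1+O(\rho)),\qquad B\Delta F=O(\rho^3s^8),\\
\nabla F\cdot\nabla B=-2\operatorname{Hess}F(\nabla F,\nabla F)
=-4\rho s^8(1+O(\rho)).
\end{gather*}
So the origin is a point of type change, and \eqref{eq:graph} yields
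$$
|H|=\frac{1+O(\rho)}{3\sqrt2}\sqrt{\frac{|x_1x_2|}{x_1^2+x_2^2}}.
$$
This is bounded, and tends to $1/6$ along the lines $x_1=\pm x_2$, $y=0$. Adding
dummy variables gives examples for all $n\ge3$.
\end{Exa}

\section{Mixed type hypersurfaces with constant mean curvature}

The Cauchy--Kovalevski theorem was used in \cite{UY1} to construct real analytic
hypersurfaces with light-like points. Here we apply it separately on the two sides
of $\{x_1=0\}$, with initial data which are flat at $x_1=0$. The radius of
convergence of the data then shrinks to zero, but their smallness compensates for
this. We first construct the data.

\begin{Lemma}\label{lem:flat}
Suppose that $\CM$ is not quasi-analytic. Then there are a positive real analytic
function $\psi$ on an interval $(0,x_*)$, and positive functions
$r(x),\delta(x)$ tending to $0$ as $x\to0$, with the following property. The germ
of $\psi$ at $x$ extends holomorphically to the disc of radius $r=r(x)$ about
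$x$, where it is bounded by $\delta=\delta(x)$, and
\begin{equation}\label{eq:flat}
\delta\,r^{-k}\le288^k\mu_k\sqrt\delta\qquad(k=0,1,2,\dots).
\end{equation}
\end{Lemma}

\begin{proof}
The sequence $\tau_k:=\mu_{k-1}/\mu_k$ is non-increasing, and
$\sum\tau_k/k<\infty$. So
$$
\xi(s):=\sum_{j=1}^\infty\frac{\tau_j}{j+s}
$$
is holomorphic for $\operatorname{Re}s>0$, and decreases to $0$ along the positive
real axis. Let $x_*:=\xi(1)$. For $x=\xi(s)$ with $s>1$, we set
$$
\psi(x):=e^{-s},\qquad r:=s|\xi'(s)|/8\ (\le x/8),\qquad\delta:=e^{-s/2}.
$$
On the disc $\{|\zeta-s|<s/2\}$ we have $|\arg(j+\zeta)|<\pi/6$, and hence
$\operatorname{Re}\xi'<0$. As the disc is convex, $\xi$ is injective on it. By
Koebe's $1/4$-theorem, its image contains the disc of radius $r$ about $x$. There
$\exp(-\xi^{-1})$ extends $\psi$ and is bounded by $\delta$.

For $k\ge1$, we keep only the terms with $j\le\min(k,\lceil s\rceil)$ in the
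series for $\xi'$. They satisfy $\tau_j\ge\tau_k$ and $j+s\le3s$. So
$s|\xi'(s)|\ge(\tau_k/9)\min(1,k/s)$, and therefore
$$
\frac1r\le\frac{288}{\tau_k}\max\Bigl(1,\frac{s}{4k}\Bigr).
$$
Multiplying the first $k$ of these inequalities, we get
$$
r^{-k}\le288^k\mu_k\max_{i\ge0}\frac{(s/4)^i}{i!}\le288^k\mu_ke^{s/4},
$$
which is \eqref{eq:flat}.
\end{proof}

Next, consider a system
\begin{equation}\label{eq:sys}
W_y=E_0(x,y,W)+\sum_{i=1}^{n-1}E_i(x,y,W)W_{x_i},\qquad W(x,0)=W_0(x),
\end{equation}
for a vector valued function $W$ of $x=(x_1,\dots,x_{n-1})$ and $y$. We use
maximum norms.

\begin{Lemma}\label{lem:CK}
Suppose that $E_0,\dots,E_{n-1}$ are real analytic near the origin and vanish for
$W=0$. Then there is $\omega\in(0,1)$ with the following property. Let $a$ be real
with $|a|\le\omega$, and let $0<\delta\le r\le\omega$. If $W_0$ is holomorphic and
bounded by $\delta$ on $\{|x-a|<r\}$, then \eqref{eq:sys} has a holomorphic
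solution near $\{a\}\times\{|y|\le\omega\}$, and
\begin{equation}\label{eq:CK}
|\partial^\alpha W(a,y)|\le2\delta\,k!\,(\omega r)^{-k}
\qquad(|y|\le\omega,\ k=|\alpha|).
\end{equation}
\end{Lemma}

\begin{proof}
There are $\omega_0\in(0,1)$ and $K$ such that all the $E_i$ are holomorphic and
satisfy $|E_i|\le K|W|$ for $|x|,|y|,|W|<3\omega_0$. Let $|a|,r\le\omega_0$, and
set $x=a+r\zeta$ and $W=W_0(x)+\delta Z(\zeta,y)$. Then \eqref{eq:sys} becomes
$$
Z_y=\sum_i\frac{E_i}{r}Z_{\zeta_i}
+\frac1\delta\Bigl(E_0+\sum_iE_i\,(W_0)_{x_i}\Bigr),\qquad Z(\zeta,0)=0.
$$
On $\{|\zeta|<1/2,\ |y|<\omega_0,\ |Z|<1\}$, we have $|E_i|\le2K\delta\le2Kr$ and
$|(W_0)_{x_i}|\le2\delta/r\le2$. So the coefficients of this system are
holomorphic there, with a bound independent of $a,r,\delta,W_0$. Thus one system
majorizes all of these systems. The proof of the Cauchy--Kovalevski theorem by
majorants (see \cite[Section 4.6]{Ev}) gives a solution with $|Z|<1$ on
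$\{|\zeta|,|y|<2\omega\}$, where $\omega\le\omega_0$ is independent of
$a,r,\delta,W_0$. There $|W|\le2\delta$, and Cauchy's estimates give
\eqref{eq:CK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Solving the eikonal equation twice, we find real analytic functions $z,y$
vanishing at $o$ whose gradients are light-like and linearly independent, with
$\ker dz_o=\Pi$. Then $g(\grad z,\grad y)\ne0$. Take real analytic functions
$x_1,\dots,x_{n-1}$ vanishing at $o$ which, together with $z$, are independent
first integrals of $\grad z$. Then $(z,x,y)$ is a coordinate system in which the
inverse metric satisfies
$$
g^{zz}=g^{yy}=g^{zi}=0,\qquad g^{yz}\ne0.
$$
Here and below, $i,j$ refer to the variables $x_i,x_j$.

We look for a graph $z=w(x,y)$, and use the notation of Section 2 with $x_0=z$. In
the coordinates $(x,y)$ on the graph, we have
$X=N^y\partial_y+\sum N^i\partial_{x_i}$, where
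\begin{gather*}
N^y=-g^{yz}+\sum g^{yi}w_{x_i},\qquad N^i=g^{yi}w_y+\sum g^{ij}w_{x_j},\\
B=-2N^yw_y-\sum g^{ij}w_{x_i}w_{x_j}.
\end{gather*}
Moreover, $\kappa$ is the sum of
$4\sum g^{yi}w_{yx_i}+2\sum g^{ij}w_{x_ix_j}$ and a real analytic function of
$(x,y,w,dw)$. In particular, it does not involve $w_{yy}$.

Fix a sign $\epsilon$, and introduce the unknown
$W=(w,q_1,\dots,q_{n-1},\eta)$. Regarding the metric coefficients as functions of
$(x,y,w)$, we set
$$
P(x,y,W):=\frac{\epsilon\eta^2+\sum g^{ij}q_iq_j}
{2\bigl(g^{yz}-\sum g^{yi}q_i\bigr)},\qquad
D_iP:=P_{x_i}+P_W\cdot W_{x_i}.
$$
When $q_i=w_{x_i}$, the equation $w_y=P$ means that $B=\epsilon\eta^2$. Consider
the system
\begin{equation}\label{eq:cmc}
w_y=P,\qquad(q_i)_y=D_iP,\qquad
N^y\eta_y+\sum N^i\eta_{x_i}=\Bigl(\frac\kappa2+\epsilon nc_\epsilon\eta\Bigr)\eta.
\end{equation}
In $N^y$, $N^i$ and $\kappa$, the derivatives
$w_y$, $w_{x_i}$, $w_{yx_i}$, $w_{x_ix_j}$ are here replaced by
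$P$, $q_i$, $D_iP$, $(q_i)_{x_j}$, respectively. At $W=0$, the function $P$
vanishes together with its first derivatives, $N^i$ vanishes, and $N^y$ does not.
Also, $\kappa$ is affine in the $W_{x_i}$ and is multiplied by $\eta$. So
\eqref{eq:cmc} has the form \eqref{eq:sys} and satisfies the hypothesis of Lemma
\ref{lem:CK}.

On $\{\epsilon x_1>0\}$, we prescribe $W_0:=(0,\dots,0,\psi(|x_1|))$, with $\psi$
as in Lemma \ref{lem:flat}. By \eqref{eq:flat} for $k=1$, we have
$\delta\le r\le\omega$ when $|x_1|$ is small. So Lemma \ref{lem:CK} applies at
each small real $a$ with $\epsilon a_1>0$. The Taylor series of a solution with
respect to $y$ is real and is determined by the germ of $W_0$. Hence the local
solutions fit together to a real solution for $|y|<\omega$ and small $x$ with
$\epsilon x_1>0$. By \eqref{eq:flat} and \eqref{eq:CK},
$$
|\partial^\alpha W(x,y)|\le2\,(288/\omega)^k\,k!\,\mu_k\sqrt{\delta(|x_1|)}
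\qquad(k=|\alpha|).
$$
We do this for both signs $\epsilon$, and set $W:=0$ on $\{x_1=0\}$. All
derivatives of $W$ tend to zero uniformly as $x_1\to0$. So $W$ is of class
$C^\infty$ near the origin, and the above estimate shows that it belongs to $\CM$.
The graph of $w$ is tangent to $\Pi$ at $o$, and is light-like along $\{x_1=0\}$.

By \eqref{eq:cmc}, $(q_i-w_{x_i})_y=0$, and so $q_i=w_{x_i}$. Thus, on
$\{\epsilon x_1>0\}$, the graph satisfies
\begin{equation}\label{eq:eta}
B=\epsilon\eta^2,\qquad
X\eta=\Bigl(\frac\kappa2+\epsilon nc_\epsilon\eta\Bigr)\eta.
\end{equation}
The smooth vector field $X$ is transversal to $\{y=0\}$ and tangent to
$\{x_1=0\}$. So its integral curves starting from $\{y=0\}$ fill a neighborhood
$U$ of the origin, and the sign of $x_1$ is constant along each of them. Since
$\eta(x,0)>0$ for $x_1\ne0$, the second equation of \eqref{eq:eta} shows that
$\eta>0$ on $U\setminus\{x_1=0\}$. Therefore
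$U_\epsilon=U\cap\{\epsilon x_1>0\}$. Multiplying that equation by
$2\epsilon\eta$, we get $XB=\kappa B+2nc_\epsilon|B|^{3/2}$. By \eqref{eq:id},
this means that $H=c_\epsilon$ on $U_\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DC}]
If $\CM$ is not quasi-analytic, Theorem \ref{thm:exist} with $c_\pm=1$ shows that
both statements fail. Suppose that $\CM$ is quasi-analytic, and let $f$ be a mixed
type immersion of class $\CM$. The sequence $\mu'_k:=\mu_{k+1}/\mu_1\ (\ge\mu_k)$
also defines a quasi-analytic class. This class contains $f$ and its first
derivatives, and hence $\beta$. Since $\beta\not\equiv0$, every point has finite
order. So $U=\overline{U_+}\cup\overline{U_-}$, and $\Sigma\ne\emptyset$ because
$U$ is connected. The two statements now follow from Proposition \ref{prop:high}
and Theorem \ref{thm:main}.
\end{proof}

\section{Properties of properly immersed surfaces}

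We begin with two local assertions. The first was proved in \cite{UY2} for
$C^3$-immersions for which $\sgn(B)\sqrt{|B|}\,H$ extends as a $C^1$-function,
and in \cite[Theorem E]{UY1} for real analytic immersions of constant mean
curvature.

\begin{Prop}[The line theorem]\label{prop:line}
Let $p$ be a degenerate light-like point of a $C^2$-immersion $f:U\to M^{n+1}$.
Suppose that $\sqrt{|B|}\,H$ is bounded on $U_+$ near $p$. Suppose also that
either $p\in\overline{U_+}$, or $\sqrt{|B|}\,H$ is bounded on $U_-$ near $p$. Then,
near $p$, the integral curve of $X$ through $p$ consists of degenerate light-like
points, and is a light-like geodesic of $M$ up to parametrization.
\end{Prop}

\begin{proof}
We work in a flow box. In both cases, Lemma \ref{lem:flow} gives $B(u,0)=0$. If
$dB(u_0,0)\ne0$, there are $e\in\R^{n-1}$ and $c>0$ such that $B(u_0,se)\ge cs$
for small $s>0$. By \eqref{eq:comp}, $B(0,se)\ge C^{-2}cs$, which contradicts
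$dB(p)=0$. So all points of the $u$-axis are degenerate. At these points, the
gradient of $B$ in $M$ is orthogonal to $U$, and hence proportional to $N$. The
velocity of the $u$-axis is $X=N$. As $N$ is a gradient field, the acceleration is
$\nabla_NN=-\frac12\grad B$, which is proportional to the velocity.
\end{proof}

\begin{Prop}\label{prop:holder}
Let $p$ be a non-degenerate light-like point of a $C^{2,\gamma}$-immersion
$f:U\to M^3$, where $1/2<\gamma\le1$. If $H$ is bounded on $U_+$ near $p$, then
$H\to0$ along a sequence in $U_+$ converging to $p$.
\end{Prop}

\begin{proof}
The field $X$, and hence a flow box at $p$, is of class $C^{1,\gamma}$. Since
$p\in\partial U_+$, Lemma \ref{lem:flow} gives $B(u,0)=0$. So we may assume that
$B=vb$, where $b$ is positive and of class $C^{0,\gamma}$. Fix a small $\ell>0$.
Dividing \eqref{eq:id} by $B$ and integrating, we get
$$
\log\frac{b(\ell,v)}{b(0,v)}-\int_0^\ell\kappa(u,v)\,du
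=4\sqrt v\int_0^\ell H\sqrt b\,du\qquad(v>0).
$$
The left-hand side is of class $C^{0,\gamma}$ up to $v=0$. It vanishes at $v=0$,
because $H$ is bounded. So it is $O(v^\gamma)$. By the mean value theorem for
integrals, there is $u(v)\in[0,\ell]$ such that $H(u(v),v)=O(v^{\gamma-1/2})$. As
$\ell$ is arbitrary, the assertion follows.
\end{proof}

The last assertion of Theorem \ref{thm:global} is given by the following example.
The exponent $5/2$ which appears in it also occurs in the $(2,5)$-cuspidal edges
found on space-like constant mean curvature surfaces by Honda, Koiso and Saji
\cite{HKS}.

\begin{Exa}[A proper surface of class $C^{2,1/2}$]\label{ex:proper}
Set $\lambda:=r^2-1$. The function $r^2+\lambda|\lambda|$ is positive for
$r>r_0:=(\sqrt5-1)/2$, and has a simple zero at $r_0$. Define $G$ on
$[r_0,\infty)$ by
$$
G'=-\frac{|\lambda|^{3/2}}{r\sqrt{r^2+\lambda|\lambda|}},\qquad G(r_0)=0.
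$$
It is of class $C^{2,1/2}$ near $r=1$, and real analytic at the other points of
$(r_0,\infty)$. In \eqref{eq:hel}, we find that
$B=\lambda/(r^2+\lambda|\lambda|)$ and $rG'/\sqrt{|B|}=-|\lambda|$. So the surface
$t=\theta+G(r)$ is space-like for $r>1$, is time-like for $r<1$, and has
$H\equiv1$.

Put $r=r_0+\sigma^2$. Then $\Gamma(\sigma):=\sgn(\sigma)G(r_0+\sigma^2)$ is real
analytic near $\sigma=0$, with $\Gamma'(0)\ne0$. Hence
$$
f(\sigma,\theta):=(\theta+\Gamma(\sigma),\ r\cos\theta,\ r\sin\theta)
\qquad((\sigma,\theta)\in\R^2)
$$
is a $C^{2,1/2}$-immersion, which is time-like along $\sigma=0$. It is proper,
since a bound on $f$ bounds $\sigma$ and then $\theta$. The map
$(\sigma,\theta)\mapsto(-\sigma,-\theta)$ corresponds to the isometry
$(t,x,y)\mapsto(-t,x,-y)$, and both preserve orientation. So, for a suitable
orientation, $H\equiv1$ on all of $U_+\cup U_-$. This surface is not embedded.
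\end{Exa}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Proposition \ref{prop:holder} and Example \ref{ex:proper}, only (1) remains.
Suppose that all light-like points are degenerate.

Let $\pi:S\to\R^2$ be the composition of $f$ with the projection to the
$xy$-plane. It is a local diffeomorphism near $\overline{U_+}$. There the surface
is locally a graph $t=F(x,y)$, and $X$ is the lift of $\nabla F$. We have
$|\nabla F|\le1$ on $\overline{U_+}$. So, if a path in $\overline{U_+}$ has a
projection of finite length, then its image under $f$ converges. Since $f$ is a
proper immersion, the path itself converges. By this fact, Lemma \ref{lem:flow}
and Proposition \ref{prop:line}, each integral curve of $X$ through a point of
$\partial U_+$ is complete, stays in $\partial U_+$, and is mapped onto an entire
light-like line. We call these curves \emph{boundary lines}.

Since $S$ is connected, $\partial U_+\ne\emptyset$. In a flow box at a point of
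$\partial U_+$, we have $U_+=I\times J$, and some component of $J$ has an end
point inside $D$. So there is a boundary line $L$ such that, near one of its
points, $U_+$ contains a one-sided neighborhood of $L$. By Lemma \ref{lem:flow},
this property is locally constant along $L$, and so it holds at all points of $L$.
After an isometry of the $xy$-plane and a translation in $t$, we may assume that
$f(L(s))=(s,0,s)$, and that the side in question is $x>0$.

Let $R(s)$ be the supremum of the numbers $r\le1$ such that the segment
$[0,r]\times\{s\}$ lifts through $\pi$ to a path which starts at $L(s)$ and
otherwise lies in $U_+$. A lift of a closed segment extends to a lift of a thin
rectangle around it. Together with the choice of $L$, this shows that $R$ is
positive and lower semicontinuous.

We claim that, for each $s_0$, there is an affine function $a$ such that
$$
a(s_0)=R(s_0),\qquad R\le a\ \text{ near } s_0.
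$$
If $R(s_0)=1$, we take $a=1$. Otherwise, the lift extends to $x=R(s_0)$ and ends
at a point of $\partial U_+$. Let $L'$ be the boundary line through this point.
Its projection is not the line $y=s_0$, since then the last part of the lift would
lie in $L'$ and not in $U_+$. So the projection is a line $x=a(y)$. For $s$ near
$s_0$, the lift of the segment at height $s$ meets $L'$ at $x=a(s)$. This proves
the claim.

It follows that $R$ is concave. Indeed, suppose that $R$ minus one of its chords
takes a negative value on the corresponding closed interval. By lower
semicontinuity, there is a largest point $s_0$ at which this difference attains
its minimum, and it is an interior point. The function $a$ for $s_0$ must then be
parallel to the chord. So all points near $s_0$ are also minimum points, a
contradiction.

A positive concave function on $\R$ is a constant, say $R_0$. Hence a part of the
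surface is a graph $t=F(x,y)$ over $[0,R_0)\times\R$, which is space-like for
$x>0$ and satisfies $F(0,y)=y$. We finish with a known argument, attributed to
Bartnik in \cite[Section 2]{AHUY}. Since the strip is convex and
$|\nabla F|\le1$, we have
$$
|F(x,y)-s|\le\sqrt{x^2+(y-s)^2}\qquad(s\in\R).
$$
Letting $s\to\pm\infty$, we get $F(x,y)=y$. So the graph is light-like, which is a
contradiction.
\end{proof}

\end{document}
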